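# Passive state transfer between vacancy-assisted emitters in photonic quantum Hall systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the transfer of a qubit between two point emitters in the bulk of a photonic lattice with crossed synthetic electric and magnetic fields. With static couplings, the reported fidelity of this process is about 0.97, or 0.99 after numerical tuning of the potential. We show that removing one lattice site next to each emitter lets the emitter take the place of a Landau orbital, so that it emits and absorbs an almost Gaussian photon. In the lowest Landau level we solve this node exactly and bound the infidelity by $\alpha^2/32$, where $\alpha$ is the flux per plaquette, plus a term that decays as a Gaussian with distance. For $\alpha=1/10$ this guarantees a fidelity above 0.9996 at any distance beyond twenty magnetic lengths. The $\alpha^2$ scaling also holds in the full Harper-Hofstadter lattice for weak electric fields. For the lowest Landau level on a sphere, we give an explicit static potential for which the fidelity is exactly one.

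## I. Introduction

Chiral photonic channels deliver the light emitted by one qubit to the next, which makes them natural links for quantum networks [1,2]. Delivery alone does not ensure absorption. A Markovian emitter releases a decaying pulse but absorbs best a rising one, and the transfer probability between two identical emitters is at most $4/e^2\approx0.54$ [3]. The standard remedy is to shape the photon with time-dependent couplings [4].

De Bernardis, Piccioli, Rabl and Carusotto found a static alternative in the bulk of a photonic quantum Hall lattice [5]. A synthetic electric field turns the lowest Landau level (LLL) into a set of dispersionless chiral channels. At a critical coupling the emitted photon is nearly symmetric, and the fidelity reaches $\mathcal F\approx0.97$. They obtained $\mathcal F\simeq0.99$ with a quadratic correction to the potential, and asked whether $\mathcal F\to1$ is possible.

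Passive transfer has also been pursued in one-dimensional waveguides. Tian, Zhang and Chen shape the photon with a chain of auxiliary resonators at each node [6]. Kuang *et al.* engineer the dispersion of the link, or of an extended section of it, and find fidelities of at least 98% that approach unity for long links [7]. Diekmann *et al.* use giant atoms [8]. They obtain perfect transfer with a continuum of coupling points, while their optimized finite designs give 87% with two points and need about ten to exceed 99%.

In this article we answer the question of Ref. [5] with emitters that each couple to a single site. We keep the electric field uniform and remove one site next to each emitter. In the LLL, for flux $\alpha\le1/10$, magnetic length $l_B$ and any distance $d\ge20\,l_B$, we prove

$$
1-\mathcal F\le\frac{\alpha^2}{32}+e^{-d^2/8l_B^2}. \tag{1}
$$

For the flux and distance used in Ref. [5], $\alpha=1/10$ and $d\approx25\,l_B$, the error is below $3.2\times10^{-4}$. This is almost a hundred times smaller than at critical coupling, and about thirty times smaller than with the tuned potential or with ten-point giant atoms. The two nodes are identical, and their design does not depend on $d$. We then prove that the $\alpha^2$ scaling survives when all bands of the lattice are included. Finally, we obtain exactly perfect transfer, at finite distance and in finite time, for the LLL on a sphere.

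Several ingredients are known. Prange showed that a point impurity extracts a single state from a Landau level [9], and the relation between emitters and vacancies was developed in Ref. [10]. A Gaussian decay produced by an engineered nonlocal coupling is one of the examples in Ref. [8]. Our spherical construction reduces to the spin chain of Christandl *et al.* [11]. The new step is to make a point emitter and a Landau level combine into a system that transfers perfectly by itself.

Section II defines the model, and Sec. III solves a single node. In Sec. IV we derive Eq. (1) and its lattice counterpart. Section V treats the sphere, and Sec. VI concludes. Two appendices contain the error estimates.

## II. The model

### A. Emitters in a Hall lattice

We consider the model of Ref. [5], a square lattice of resonators with spacing $l_0$ coupled to two two-level emitters:

$$
H=\sum_iV_i\Psi_i^\dagger\Psi_i-\hbar J\sum_{\langle ij\rangle}\big(e^{i\phi_{ij}}\Psi_i^\dagger\Psi_j+{\rm H.c.}\big)+\sum_{n=1}^2\Big[\hbar\omega_e\sigma_+^n\sigma_-^n+\frac{\hbar g}{2}\big(\Psi(\vec r_n)\sigma_+^n+{\rm H.c.}\big)\Big]. \tag{2}
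$$

The phases describe a flux $\alpha$ per plaquette, with magnetic length $l_B=l_0/\sqrt{2\pi\alpha}$ and cyclotron frequency $\omega_B=4\pi\alpha J$. The potential $V_i=-eEx_i$ defines the Landau voltage $U_B=eEl_B$ and the Hall speed $c_H=U_Bl_B/\hbar$. We orient the magnetic field so that photons drift along $+y$. Both emitters lie on the line $x=0$ and are resonant with the LLL there.

The excitation number is conserved, so the transfer of a qubit is determined by the single-excitation sector. Let $|e_n\rangle$ denote an excitation in emitter $n$. As in Ref. [5], we define

$$
\mathcal F=\max_t|c_2(t)|^2,\qquad c_2(t)=\langle e_2|e^{-iHt/\hbar}|e_1\rangle .
$$

### B. The lowest Landau level

The LLL is the Hilbert space of one oscillator, the guiding center, with annihilation operator $a$ and number states $|\Phi_n\rangle$. A photon created at $(x,y)$ projects onto $\sqrt\alpha\,|\beta\rangle$, where $|\beta\rangle$ is the coherent state with $\beta=(y-ix)/\sqrt2l_B$ [5,12].

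We measure frequencies in units of $\Omega=U_B/\sqrt2\hbar$ and times in units of $1/\Omega$. The projected electric field is then

$$
H_0=i(a^\dagger-a),\qquad e^{-iH_0t}|\xi\rangle=|\xi+t\rangle\quad(\xi\text{ real}). \tag{3}
$$

The autocorrelation function and the spectral density of $|0\rangle=|\Phi_0\rangle$ are

$$
C(t)=e^{-t^2/2},\qquad\rho(\omega)=\frac{e^{-\omega^2/2}}{\sqrt{2\pi}} .
$$

The eigenstates of $H_0$ satisfy $\langle\xi|\omega\rangle=e^{i\omega\xi}\sqrt{\rho(\omega)}$. In these units the lattice spacing is $\epsilon=\sqrt{\pi\alpha}$, the emitter distance is $b=d/\sqrt2l_B$, and the coupling is $G=g\sqrt\alpha/2\Omega$. We assume $\alpha\le1/10$ throughout.

## III. An emitter next to a vacancy

### A. Replacing a Landau orbital

In the basis $|\Phi_n\rangle$, the Hamiltonian $H_0$ is a semi-infinite chain with hoppings $1,\sqrt2,\sqrt3,\dots$. By Eq. (3), a photon prepared on its first site travels rigidly and fully occupies the corresponding orbital at every downstream point. An emitter at the origin adds a site in front of this chain and spoils the pattern. We therefore delete the first site and let the emitter take its place.

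We put a vacancy at $\beta=0$ and the emitter on the next lattice site, $\beta=\epsilon$. The vacancy forces the field to vanish at the origin. With $Q=1-|0\rangle\langle0|$ and a suitable phase for $|e\rangle$, the node Hamiltonian is

$$
H_{\rm node}=QH_0Q+G\big(iQ|\epsilon\rangle\langle e|+{\rm H.c.}\big).
$$

We choose the coupling

$$
G^{-2}=2\int_0^\epsilon\xi\,C(\xi)\,d\xi,\qquad\text{that is,}\qquad\hbar g\sqrt\alpha=\frac{U_B}{\sqrt{1-e^{-\pi\alpha/2}}}. \tag{4}
$$

Now identify $|e\rangle$ with the missing orbital $|0\rangle$. Since $H_0|0\rangle=i|\Phi_1\rangle$, we obtain

$$
H_{\rm node}=H_0+W,\qquad W=i|u\rangle\langle0|+{\rm H.c.},\qquad|u\rangle=GQ|\epsilon\rangle-|\Phi_1\rangle. \tag{5}
$$

Equation (4) implies $1\le G\epsilon\le e^{\epsilon^2/2}$. The components of $|u\rangle$ thus obey $u_0=0$, $|u_1|\le\epsilon^2/2$, and $|u_n|\le\epsilon^{n-1}/\sqrt{n!}$ for $n\ge2$. In particular $\|W\|=\|u\|<1/2$, and $W\to0$ as $\alpha\to0$. In this limit the node is indistinguishable from the empty Landau level.

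The perturbation $W$ is of order $\sqrt\alpha$. The exact solution below shows that its effect on the transfer appears only at order $\alpha$ in the amplitude.

### B. Exact scattering solution

We need the retarded Green's function

$$
K_{\xi\xi'}(z)=\langle\xi|(z-H_0)^{-1}|\xi'\rangle=-i\int_0^\infty e^{izt}C(t+\xi'-\xi)\,dt .
$$

Write $K=K_{00}$, so that ${\rm Im}\,K(\omega)=-\pi\rho(\omega)$. For real $\omega$, a shift of the integration variable gives

$$
K_{\epsilon0}=e^{i\omega\epsilon}(K+\zeta),\qquad K_{0\epsilon}=e^{-i\omega\epsilon}(K+\zeta^*),\qquad\zeta=-i\int_0^\epsilon e^{-i\omega\xi}C(\xi)\,d\xi .
$$

The photonic part of a scattering state has one source on the vacancy and one on the emitter site:

$$
|\psi\rangle=|\omega\rangle+(\omega+i0-H_0)^{-1}\big(q|0\rangle+p\,e^{i\omega\epsilon}|\epsilon\rangle\big).
$$

The emitter amplitude $c_e$ is given by $iGc_e=p\,e^{i\omega\epsilon}$. The conditions $\langle0|\psi\rangle=0$ and $\omega c_e=-iG\langle\epsilon|\psi\rangle$ become

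$$
0=\sqrt\rho+Kq+(K+\zeta^*)p,\qquad\omega p/G^2=\sqrt\rho+(K+\zeta)q+Kp .
$$

Their solution is $p=-\sqrt\rho\,G^2\zeta/D$ and $q=-\sqrt\rho\,(\omega+G^2\zeta^*)/D$, where

$$
D=\nu K+G^2|\zeta|^2,\qquad\nu(\omega)=\omega+2G^2{\rm Re}\,\zeta=2G^2\int_0^\epsilon(\omega\xi-\sin\omega\xi)\,C(\xi)\,d\xi. \tag{6}
$$

The last equality uses Eq. (4), which cancels the term linear in $\omega$. The transmission amplitude $S=1-2\pi i\sqrt\rho\,(q+p)$ and the spectral function of the emitter $A=|c_e|^2$ are

$$
S=\frac{D^*}{D}\equiv e^{i\theta},\qquad A=\frac{G^2|\zeta|^2}{|D|^2}\,\rho. \tag{7}
$$

No Markov approximation has been made.

### C. Near transparency of the node

We now show that $D$ is uniformly close to one. Taylor's formula gives

$$
\omega\xi-\sin\omega\xi=\frac{\omega^3}{2}\int_0^\xi(\xi-s)^2\cos\omega s\,ds .
$$

Hence

$$
\nu=\lambda\,\omega^3\,\overline{\cos\omega s},\qquad\lambda=\frac{G^2}{3}\int_0^\epsilon\xi^3C(\xi)\,d\xi\le\frac{\epsilon^2}{12}, \tag{8}
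$$

where the bar denotes an average over a probability distribution of $s\in[0,\epsilon]$. The bound on $\lambda$ follows from Eq. (4) because $C$ is decreasing. The elementary bounds on $x-\sin x$ also give

$$
1-\epsilon^2\omega^2/20\le\overline{\cos\omega s}\le1 .
$$

The function $D$ is the boundary value of $zK+G^2(K_{\epsilon0}K_{0\epsilon}-K^2)$. This expression is analytic in the upper half-plane and equals $1+O(1/|z|)$ there. On the real axis its imaginary part is $-\pi\rho\nu$. Therefore

$$
D(z)-1=\int\frac{\rho\nu\,d\omega}{z-\omega}=-\frac\lambda2\int_0^\infty e^{izt}\,\overline{C'''(t+s)+C'''(t-s)}\,dt .
$$

Since $|C'''|$ is even, we obtain for all ${\rm Im}\,z\ge0$

$$
|D(z)-1|\le\lambda\int_0^\infty|C'''(t)|\,dt=(1+4e^{-3/2})\lambda<0.05. \tag{9}
$$

This has two consequences. First, $A=-{\rm Im}(K/D)/\pi$, where $K/D$ is analytic in the upper half-plane and behaves as $1/z$ at infinity. Thus $\int A\,d\omega=1$, and the scattering states carry the entire weight of $|e\rangle$. Second,

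$$
|\zeta|^2\le\Big(\int_0^\epsilon C\,d\xi\Big)^2\le2\int_0^\epsilon\xi\,C\,d\xi=G^{-2},
$$

so that

$$
A\le\rho/0.95^2. \tag{10}
$$

## IV. Quantum state transfer

### A. The transfer amplitude

We add a second, identical node, with its vacancy at $\beta=b$ and its emitter at $b+\epsilon$. The Hamiltonian has the same form as before, with $Q$ projecting out both vacancy orbitals.

Let $\Omega_{\rm in}$ and $\Omega_{\rm out}$ be the wave operators of a single node. They exist and are complete because $W$ has finite rank, by the Kato-Rosenblum theorem [13]. The sender emits the wavepacket $\Omega_{\rm out}^\dagger|e\rangle$, and the receiver fully absorbs a translated copy of $\Omega_{\rm in}^\dagger|e\rangle$. With $\Omega_{\rm out}^\dagger=S\,\Omega_{\rm in}^\dagger$, the overlap of these wavepackets at time $T=b+\tau$ is

$$
c_\infty(\tau)=\langle e|\Omega_{\rm in}e^{-iH_0\tau}\Omega_{\rm out}^\dagger|e\rangle=\int A(\omega)\,e^{i[\theta(\omega)-\omega\tau]}\,d\omega. \tag{11}
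$$

This expression neglects the overlap of the two nodes and any upstream propagation. Appendix A proves that, for $b\ge14$ and $0\le\tau\le0.04$,

$$
|c_2(b+\tau)-c_\infty(\tau)|\le\tfrac12e^{-b^2/4}. \tag{12}
$$

Equation (11) shows that only the nonlinear part of the scattering phase matters. Using $\cos x\ge1-x^2/2$ and Eq. (10), we find

$$
1-|c_\infty|^2\le\int A\,(\theta-\omega\tau)^2d\omega\le\frac{\|\theta-\omega\tau\|_\rho^2}{0.95^2}, \tag{13}
$$

where $\|f\|_\rho^2=\int\rho f^2d\omega$.

### B. A bound on the infidelity

By Eq. (7),

$$
\theta=2\arcsin\frac{\pi\rho\nu}{|D|}=2\arctan\frac{\pi\rho\nu}{{\rm Re}\,D}.
$$

Equation (9) therefore places $\theta/(2\pi\rho\nu)$ between $1/1.05$ and $1/0.95$. Together with Eq. (8) and $\epsilon^2/20<0.016$, this gives

$$
|\theta-\sqrt{2\pi}\lambda f|\le\sqrt{2\pi}\lambda\,(0.053+0.016\,\omega^2)\,|f|,\qquad f=\omega^3e^{-\omega^2/2}.
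$$

The required Gaussian integrals are

$$
\|f\|_\rho^2=\frac{5}{9\sqrt3},\qquad\|\omega^2f\|_\rho^2=\frac{35}{9\sqrt3},\qquad\int\rho\,\omega f\,d\omega=\frac{3}{4\sqrt2}.
$$

We choose $\tau=3\sqrt\pi\lambda/4<0.04$, which cancels the projection of $\sqrt{2\pi}\lambda f$ onto $\omega$. The remaining part of $f$ has squared norm $5/(9\sqrt3)-9/32<0.199^2$. By the triangle inequality,

$$
\|\theta-\omega\tau\|_\rho\le\sqrt{2\pi}\lambda\,(0.199+0.053\times0.567+0.016\times1.499)<0.254\sqrt{2\pi}\lambda .
$$

Inserting $\lambda\le\pi\alpha/12$ into Eq. (13), we arrive at

$$
1-|c_\infty|^2\le\frac{\pi^3}{72}\Big(\frac{0.254}{0.95}\Big)^2\alpha^2<\frac{\alpha^2}{32}. \tag{14}
$$

For $d\ge20\,l_B$ we have $b>14$, and $b^2/4=d^2/8l_B^2$. Equations (12) and (14) then prove Eq. (1).

In physical units the transfer occurs at $T=d/c_H+\tau/\Omega$. The delay beyond the time of flight is less than $0.04/\Omega$.

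### C. Including all bands of the lattice

So far we have used the continuum LLL. The same design works in the full model of Eq. (2), with two sites deleted from an infinite lattice.

Let $1/\alpha$ be a large integer, set $\Omega=\alpha^5J$, and choose $g$ according to Eq. (4). Tune the emitters to the center of the lowest band, and let the linear potential level off far from the channel, where $|V|=\hbar\Omega/\alpha$. Appendix B proves that, for every fixed $\Lambda$ and all lattice distances $20\,l_B\le d\le\Lambda l_B$,

$$
1-\mathcal F\le C_\Lambda\,\alpha^2+2e^{-d^2/8l_B^2}. \tag{15}
$$

The constant $C_\Lambda$ does not depend on $\alpha$, and the transfer time is the same as above.

Choosing first $d/l_B$ large and then $\alpha$ small makes the infidelity arbitrarily small. The limit $\mathcal F\to1$ asked about in Ref. [5] is therefore reached in the lattice model itself, with a single passage of the photon at the Hall speed.

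### D. Practical requirements

The node requires no additional resonator and no additional coupling. For $\alpha=1/10$, Eq. (4) gives $\hbar g\sqrt\alpha\approx2.62\,U_B$, compared with $U_B$ at critical coupling. At a given $g$ the electric field is thus weaker, and the photon slower, by this factor. A photon loss rate $\gamma_p$ changes $c_2(T)$ by at most $\gamma_pT/2$, so it lowers the guaranteed fidelity by at most $\gamma_pT$.

The explicit constant in Eq. (1) refers to the lossless LLL model. We have not evaluated $C_\Lambda$, and the choice $\Omega=\alpha^5J$ is only a sufficient one. The residual error of a particular lattice at $\alpha=1/10$ would have to be determined numerically.

## V. Perfect transfer on a sphere

A vacancy makes room for the emitter by removing an orbital. One can instead keep all orbitals and reshape the potential so that the emitters extend the chain correctly. On a sphere this can be done exactly.

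### A. The target Hamiltonian

Consider a sphere threaded uniformly by $N\ge1$ flux quanta, with radius $R=l_B\sqrt{N/2}$. We return to physical units. With polar angles $\vartheta,\varphi$ and $\sigma=\sin^2(\vartheta/2)$, the LLL orbitals are [14]

$$
\Phi_n=\sqrt{(N+1)\tbinom Nn}\;\sigma^{n/2}(1-\sigma)^{(N-n)/2}e^{in\varphi},\qquad n=0,\dots,N .
$$

They are orthonormal for the measure $d\sigma\,d\varphi/2\pi$. Point emitters at the two poles couple only to $\Phi_0$ and $\Phi_N$. We set both matrix elements to $eER/\sqrt{N+2}$ and tune the emitters to the LLL.

We take a potential of the form

$$
V=-eER\sin\vartheta\cos\varphi\;v(\sigma),
$$

where $v=1$ describes a uniform field. It connects only neighboring orbitals. Writing $m=N+1-n$, we have

$$
\langle\Phi_n|V|\Phi_{n-1}\rangle=-\frac{eER}{N+2}\sqrt{nm}\;\langle v\rangle_{nm},\qquad\langle v\rangle_{nm}=\frac{(N+2)!}{n!\,m!}\int_0^1\sigma^n(1-\sigma)^m\,v\,d\sigma .
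$$

Suppose that

$$
\langle v\rangle_{nm}=\sqrt{(1+1/n)(1+1/m)},\qquad n=1,\dots,N. \tag{16}
$$

Then $e_1,\Phi_0,\dots,\Phi_N,e_2$ form a chain whose hoppings have magnitudes

$$
\frac{eER}{N+2}\sqrt{j(N+3-j)},\qquad j=1,\dots,N+2 .
$$

Up to phases of the basis states, the Hamiltonian is $2eER\,S_x/(N+2)$ for a spin $S=N/2+1$. The two emitters are its extremal $S_z$ states. As in Ref. [11], a rotation by $\pi$ exchanges them:

$$
|c_2(t)|^2=\sin^{2N+4}\Big(\frac{\pi t}{2T}\Big),\qquad T=\frac{\pi\hbar(N+2)}{2eER}=\Big(1+\frac2N\Big)\frac{d}{c_H}. \tag{17}
$$

Here $d=\pi R$ is the distance between the poles. Thus $\mathcal F=1$ for every $N$.

### B. An explicit potential

It remains to solve Eq. (16) with a potential that stays close to the uniform field. On $s\ge1$, define a positive measure $d\mu$ consisting of a unit point mass at $s=1$ and the density

$$
w(s)=\frac1\pi\int_0^1s^{-x}\sqrt{\frac{1-x}{x}}\,dx\le\frac12 .
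$$

Its moments are

$$
\int s^{-n-1}d\mu(s)=1+\frac1\pi\int_0^1\sqrt{\frac{1-x}{x}}\,\frac{dx}{n+x}=\sqrt{1+\frac1n}.
$$

The Feynman parameter formula gives

$$
\big\langle[s\sigma+s'(1-\sigma)]^{-N-3}\big\rangle_{nm}=s^{-n-1}s'^{-m-1}.
$$

Equation (16) is therefore solved by

$$
v(\sigma)=\iint\frac{d\mu(s)\,d\mu(s')}{[s\sigma+s'(1-\sigma)]^{N+3}}. \tag{18}
$$

Replacing $w$ by $1/2$ and integrating, we find

$$
0\le v-1\le\frac{1}{2(N+2)\sigma(1-\sigma)}\Big[1+\frac1{2(N+1)}\Big]\le\frac{l_B^2}{R^2\sin^2\vartheta}.
$$

The correction to the uniform-field potential is thus at most $U_Bl_B/r$, where $r=R\sin\vartheta$ is the distance from the polar axis. This is the size of a two-dimensional dipole potential at each emitter, with a strength independent of $d$.

The singularity at the poles is integrable and can be avoided altogether. Equation (16) fixes only the first $N$ moments of $v$ with weight $\sigma(1-\sigma)$. The unique polynomial of degree less than $N$ with these moments gives a smooth potential and exactly the same dynamics.

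## VI. Conclusions

We have shown that the absorption error of passive transfer in photonic quantum Hall systems can be made arbitrarily small by static means. A single vacancy next to each emitter gives an LLL infidelity of at most $\alpha^2/32$, apart from a Gaussian correction in the distance. The same scaling holds in the full Harper-Hofstadter lattice for weak electric fields. On a sphere, a dipolar correction to the field joins the emitters and the LLL into one spin multiplet, and the transfer is exact.

In both constructions the emitter becomes part of the chain of Landau orbitals, so that emission and absorption add almost nothing to the time of flight. Whether a planar lattice at fixed flux admits exactly perfect transfer at the Hall speed remains open.

## Appendix A: Corrections at finite distance

Here we prove Eq. (12). A subscript $j=1,2$ denotes a vector or operator of node $j$, and $H_j=H_0+W_j$.

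**Overlaps.** The vectors $|0\rangle$, $|\Phi_1\rangle$ and $|u\rangle$ have components bounded by $1/\sqrt{n!}$. For $x\ge0$, normal ordering bounds any matrix element of $e^{\pm iH_0x}$ between two of them by

$$
e^{-x^2/2}\langle0|e^{a}e^{xa^\dagger}e^{xa}e^{a^\dagger}|0\rangle=e^{-x^2/2+2x+1}\equiv\delta(x).
$$

Write $\delta=\delta(b)$. For $b\ge14$ we have $\delta(b+x)\le\delta\,e^{-x}$.

**Identification of the emitters.** We identify $|e_1\rangle$ with $|0_1\rangle$, and $|e_2\rangle$ with the normalized part $|\tilde0_2\rangle$ of $|0_2\rangle$ orthogonal to $|0_1\rangle$. The calculation leading to Eq. (5) then goes through up to three kinds of terms:

- the differences $|\tilde0_2\rangle-|0_2\rangle$ and $H_0(|\tilde0_2\rangle-|0_2\rangle)$;
- the vectors $(1-Q)|u_j\rangle$;
- the block $(1-Q)H_0(1-Q)$.

Each has norm at most $2\delta$, and together they give $\|H-H_0-W_1-W_2\|\le20\delta$. We can therefore replace $c_2(T)$ by $\langle0_2|e^{-i(H_0+W_1+W_2)T}|0_1\rangle$ with an error of at most $(20T+2)\delta$.

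**Upstream propagation.** Expand this amplitude in a Dyson series. Any term in which some $W_2$ acts before some $W_1$ contains a factor $W_1e^{-iH_0s}W_2$ with $s\ge0$. Its norm is at most $(1+\|u\|)^2\delta\le9\delta/4$. Since $\|W_j\|\le1/2$, all such terms sum to at most $9\delta e^T$.

The other terms sum to

$$
\iint_{s+s'\le T}\langle\eta_2(s')|e^{-iH_0(T-s-s')}|\eta_1(s)\rangle\,ds\,ds',\qquad s,s'\ge0 .
$$

Here $|\eta_1(s)\rangle$ is $-iW_1e^{-iH_1s}|0_1\rangle$ plus a point mass $|0_1\rangle$ at $s=0$. Likewise, $\langle\eta_2(s')|$ is $-i\langle0_2|e^{-iH_2s'}W_2$ plus a point mass $\langle0_2|$ at $s'=0$.

**Wave operators.** Differentiating $e^{iH_0s}e^{-iH_1s}$ shows that

$$
\int_0^\infty e^{iH_0s}|\eta_1(s)\rangle\,ds=\Omega_{\rm out}^\dagger|0_1\rangle .
$$

The analogous integral for node 2 produces $\Omega_{\rm in}$. The double integral over the whole quadrant is therefore $c_\infty(T-b)$.

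In the added region, $x=s+s'-T$ is positive and the two vectors are separated by $b+x$. The continuous part of each $\eta_j$ is a combination of $|0_j\rangle$ and $|u_j\rangle$ whose coefficients sum in modulus to at most $3/2$. This region contributes at most

$$
\int_0^\infty\Big[\frac94(T+x)+3\Big]\delta(b+x)\,dx\le3(T+2)\delta .
$$

For $T\le b+0.04$ and $b\ge14$, the total error is

$$
(9e^T+23T+8)\,\delta\le29\,e^{-b^2/2+3b}\le\tfrac12e^{-b^2/4}.
$$

## Appendix B: The full Harper-Hofstadter lattice

Here we prove Eq. (15). We use the units of Sec. II B, so that $J=\alpha^{-5}$.

We rely on the following semiclassical result for Harper's operator [15,16]. For $1/\alpha$ a large integer, the lowest Bloch band lies at $-4J+\omega_B/2+O(J\alpha^2)$. Its width is $O(J\alpha^n)$ for every $n$, and the gap above it is $\omega_B[1+o(1)]$.

Let $P$ project onto this band. The band holds $\alpha$ states per site, so magnetic translation invariance gives $P_{ii}=\alpha$. The vectors $|\kappa_i\rangle=P|i\rangle/\sqrt\alpha$ are thus normalized.

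**Embedding the LLL.** We work in the symmetric gauge and factor the continuum Hilbert space into cyclotron and guiding-center parts. Let $\mathcal R$ sample a wavefunction on the lattice, $(\mathcal R\phi)_i=l_0\phi(\vec r_i)$. All estimates below are uniform on bounded sets of Schwartz functions, with lengths in units of $l_B$. On such sets, Poisson summation shows that $\mathcal R$ preserves inner products to all orders in $\alpha$.

The hopping Hamiltonian satisfies $H_{\rm hop}\mathcal R=\mathcal Rh$ exactly, where

$$
h=-2J\big[\cos(l_0\Pi_x/\hbar)+\cos(l_0\Pi_y/\hbar)\big]
$$

and $\vec\Pi$ is the kinetic momentum. This operator acts only on the cyclotron factor. It has an expansion in $\alpha$ with polynomial coefficients, whose leading terms are the Landau Hamiltonian shifted by $-4J$.

Fourth-order perturbation theory gives a normalized finite combination of cyclotron levels, $|\chi\rangle=|\ell=0\rangle+O(\alpha)$, that solves the eigenvalue equation of $h$ up to $O(J\alpha^6)$. Define $\mathcal If=\mathcal R(\chi\otimes f)$. The gap then implies

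$$
(1-P)\mathcal If=O(\alpha^5).
$$

The Landau function $|\ell\rangle\otimes|\Phi_n\rangle$ vanishes at the origin unless $\ell=n$, in which case its modulus there is $(2\pi l_B^2)^{-1/2}$. Hence there is a unit vector $\tilde\chi=\Phi_0+O(\alpha)$, with the coefficients of $\chi$ up to phases, such that $\mathcal I\tilde\chi$ equals $\sqrt\alpha$ at the origin.

It follows that $\langle\kappa_0|\mathcal I\tilde\chi\rangle=1+O(\alpha^{9/2})$. For a site at position $\xi$ on the axis, magnetic translation gives

$$
\kappa_\xi=\mathcal Ie^{-iH_0\xi}\tilde\chi+O(\alpha^2).
$$

The operator $G(e^{-iH_0\epsilon}-1)$ is bounded on Schwartz space uniformly in $\alpha$. Therefore

$$
\kappa_\xi=\mathcal I|\xi\rangle+O(\alpha),\qquad G(\kappa_{\xi+\epsilon}-\kappa_\xi)=\mathcal I\,G\big(|\xi+\epsilon\rangle-|\xi\rangle\big)+O(\alpha). \tag{B1}
$$

The linear potential is the sum of $H_0$ and a term linear in the cyclotron ladder operators. Up to $O(\alpha)$, that term maps $\mathcal If$ to a multiple of $\mathcal R(|\ell=1\rangle\otimes f)$. This is an approximate eigenvector at distance $\omega_B$ from the lowest band, with residual $O(J\alpha^2)$. Its projection onto the band is $O(\alpha)$. The leveling of the potential changes Schwartz functions by less than any power of $\alpha$. Thus

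$$
PV\mathcal If=\mathcal IH_0f+O(\alpha). \tag{B2}
$$

**Eliminating the other bands.** Let $E_0$ be the center of the lowest band. Define $H_{\rm f}$ as $(H_{\rm hop}-E_0)(1-P)$ compressed to the lattice without the two vacancies, and as zero on the emitters. Its kernel consists of the emitter states and the band states that vanish on both vacancies. Call the corresponding projector $\tilde Q$.

Let $\psi$ vanish on the vacancies and be orthogonal to this kernel. Then $P\psi$ lies in the span of the two vacancy orbitals $\kappa_i$, whose Gram matrix is at least $1/2$ by Eq. (B1). On each vacancy,

$$
\sqrt\alpha\,\langle\kappa_i|\psi\rangle=-\langle i|(1-P)\psi\rangle .
$$

Hence $\|\psi\|^2\le(3/\alpha)\|(1-P)\psi\|^2$. The nonzero spectrum of $H_{\rm f}$ therefore lies above a value $\Delta$ of order $J\alpha^2$.

The remainder $Y=H-E_0-H_{\rm f}$ contains the potential, the emitter couplings and the dispersion of the lowest band. It satisfies $\|Y\|=O(1/\alpha)$.

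We now use a standard adiabatic estimate [17]. Let $\psi(t)$ evolve in the kernel under $\tilde QY\tilde Q$. Direct substitution shows that $\psi-H_{\rm f}^{-1}(1-\tilde Q)Y\psi$ solves the full Schrödinger equation with a residual of at most $2\|Y\|^2/\Delta$. The two evolutions differ at time $T$ by at most

$$
\frac{2\|Y\|+2T\|Y\|^2}{\Delta}=O(\alpha).
$$

**Comparison.** Let $\psi(t)$ now be the LLL solution of Sec. IV, and let $\mathcal I$ act as the identity on the emitters. The two-node Hamiltonian differs from $H_0$ by a finite-rank operator with range in Schwartz space. By Duhamel's formula, $\psi(t)$ is bounded in that space for $t\le T$, uniformly in $\alpha$.

Equation (B1) gives $\tilde Q\mathcal If=\mathcal IQf+O(\alpha)$. For $f=\psi(t)$, the correction consists of $O(\alpha)$ multiples of the vacancy orbitals and a remainder $O(\alpha^5)$. These orbitals are sampled Schwartz functions up to $O(\alpha^2)$, and $\|V\|\le1/\alpha$. The correction therefore remains $O(\alpha)$ after multiplication by $V$.

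Since $\tilde Q$ annihilates the vacancy orbitals, the emitter couplings involve only the differences in Eq. (B1). The dispersion of the lowest band is $O(J\alpha^6)=O(\alpha)$. Together with Eq. (B2), these facts show that $\tilde Q\mathcal I\psi(t)$ solves the Schrödinger equation of $\tilde QY\tilde Q$ up to $O(\alpha)$.

The lattice state at time $T$ thus differs from $\mathcal I\psi(T)$ by $O(\alpha)$. The norm of its component orthogonal to $|e_2\rangle$ is $\sqrt{1-|c_2(T)|^2}$, which exceeds the LLL value by at most $O(\alpha)$. Squaring and using Eqs. (12) and (14) gives Eq. (15).

## References

1. P. Lodahl *et al.*, Nature **541**, 473 (2017).
2. T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019).
3. M. Stobińska, G. Alber, and G. Leuchs, EPL **86**, 14007 (2009).
4. J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).
5. D. De Bernardis, F. S. Piccioli, P. Rabl, and I. Carusotto, *Chiral quantum optics in the bulk of photonic quantum Hall systems*, arXiv:2302.14863.
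6. Z. Tian, P. Zhang, and X.-W. Chen, *Quantum photonic node for on-chip state transfer*, arXiv:1908.03683.
7. Z. Kuang, O. Diekmann, L. Fischer, S. Rotter, and C. Gonzalez-Ballestero, *Passive quantum state transfer in a dispersion-engineered waveguide*, arXiv:2512.20212.
8. O. Diekmann *et al.*, *Enabling deterministic passive quantum state transfer with giant atoms*, arXiv:2605.12018.
9. R. E. Prange, Phys. Rev. B **23**, 4802 (1981).
10. L. Leonforte, A. Carollo, and F. Ciccarello, Phys. Rev. Lett. **126**, 063601 (2021).
11. M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
12. D. De Bernardis, Z.-P. Cian, I. Carusotto, M. Hafezi, and P. Rabl, Phys. Rev. Lett. **126**, 103603 (2021).
13. M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, 1979), Sec. XI.3.
14. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
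15. B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988).
16. R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990).
17. D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).
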